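\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Zr}{Z_N^{\mathrm{reg}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[An elementary proof of the Painlev\'e I limit]
{An elementary proof of the Painlev\'e I double scaling limit in the cubic random matrix model}
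\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bleher and Dea\~no on the cubic random matrix model at its critical point: the expansion of the recurrence coefficients to all orders in $N^{-2/5}$, the convergence of the normalized partition function to the tau function of a tronqu\'ee solution of Painlev\'e I, and the convergence of its zeros. The proof uses one second order differential equation in the coupling constant and one contraction lemma, which is uniform from the Gaussian point to the critical window. No Riemann--Hilbert analysis of the orthogonal polynomials is needed. We also obtain the sharp error term and closed forms of the constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partition function of a unitary invariant ensemble of $N\times N$ matrices reduces to an integral over the eigenvalues. We study it for the cubic potential:
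\begin{equation}\label{ZN}
Z_N(u)=\int_\Ga\!\cdots\!\int_\Ga\prod_{j<k}(z_j-z_k)^2\prod_{j=1}^Ne^{-NV(z_j;u)}\,dz_j,
\qquad V(z;u)=\frac{z^2}{2}-uz^3 .
\end{equation}
Its large $N$ expansion counts triangulations of surfaces \cite{BIPZ,BIZ}. On the real line the integral diverges, so $\Ga$ has to be complex. Let $\Ga_0$ consist of the rays from $-\infty$ to $0$ and from $0$ to $e^{\pi i/5}\infty$, and let $\Ga_1$ be its mirror image in the real axis. For a fixed $\al\in\C$ we put
\[
\int_\Ga=\al\int_{\Ga_0}+(1-\al)\int_{\Ga_1}.
\]
Then $Z_N$ is analytic for $|\arg u|<\pi/10$, and $Z_N(0)$ is the GUE partition function. The monic orthogonal polynomials for the weight $e^{-NV}$ on $\Ga$, when they exist, satisfy
\[
zP_n=P_{n+1}+\be_{N,n}(u)P_n+\ga^2_{N,n}(u)P_{n-1}.
\]

Bleher and Dea\~no proved in \cite{BD1} the topological expansion
\begin{equation}\label{top}
\ln\frac{Z_N(u)}{Z_N(0)}\sim N^2F^{(0)}(u)+F^{(2)}(u)+\cdots,\qquad 0\le u<u_c=\frac{3^{1/4}}{18}.
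\end{equation}
In \cite{BD2} they showed that for $u-u_c=\cO(N^{-4/5})$ the recurrence coefficients and the partition function are governed by a tronqu\'ee solution $y_\al$ of Painlev\'e I, as David had predicted \cite{Da1,Da2}. Their proof builds on \cite{FIK,DK}. It constructs a signed equilibrium measure and Airy and Painlev\'e parametrices, and carries out a steepest descent analysis. It then enlarges the regular and the critical regimes until they overlap, which takes two more Riemann--Hilbert arguments. The rigorous treatments of related limits that we know, such as \cite{BDY,DHL}, also use the Riemann--Hilbert method. For a recent application of \cite{BD2}, see \cite{FL}.

The goal of this paper is to prove these results directly. As a function of $u$, the coefficient $\ga^2_{N,N}$ solves a second order differential equation. In suitable variables this equation reads $w''=w+\cN$, where $\cN$ is small at large values of the independent variable, uniformly in $N$. For $N=\infty$ it is Painlev\'e I. A single fixed point therefore describes the whole range from $u=0$ to the edge of the critical window, and no matching is needed. The remaining issue is to single out the right solution, since $\al$ only enters exponentially small terms. For $\al=0,1$ the solution is determined by its decay in a wide sector. For other $\al$ we use that the moments of the weight are affine in $\al$. Thus no exponentially small term has to be evaluated.

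Most of the ingredients are known. The variable $t$ of Section \ref{sec:ode} and the use of the Toda equation come from \cite{BD1,BD2}. The differential equation is a form of Painlev\'e XXXIV, which is equivalent to Painlev\'e II; for its link with the cubic weight see \cite{Mag,BBDY}. The degeneration of Painlev\'e II to Painlev\'e I is classical, and it was studied by Kapaev and Kitaev \cite{KK}. The passage of a slowly varying equilibrium through a fold, described by Painlev\'e I, appears in the works of Haberman \cite{Hab}, Kiselev \cite{Kis} and Chiba \cite{Chi}. Our variable $x$ extends that of Boutroux \cite{Bou}, and $dx^2$ is essentially the auxiliary quadratic differential of \cite{BDY}. Direct constructions of tritronqu\'ee solutions, including ones by contraction, can be found in \cite{JK,CHT}. Shcherbina \cite{Shc} derived a Painlev\'e II double scaling limit from the string equations. What we add is the normal form that is uniform in $N$, and the selection of the solution for every $\al$.

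The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:PI} lists the facts on Painlev\'e I that we quote.
\item Section \ref{sec:main} states the results and compares them with \cite{BD2}.
\item Section \ref{sec:ode} derives the differential equation and its normal form.
\item Section \ref{sec:int} solves the equation and identifies the solution.
\item Sections \ref{sec:rec} and \ref{sec:free} prove the two theorems.
\end{itemize}
Throughout, $K$ denotes constants that may depend on $\al$ but not on $N$.

\section{The Painlev\'e I equation}\label{sec:PI}

Every solution of
\begin{equation}\label{PI}
y_{\la\la}=6y^2+\la
\end{equation}
is meromorphic in $\C$, and $y=(\la-\la_j)^{-2}+\cO((\la-\la_j)^2)$ at each pole $\la_j$; see \cite[Chapter 1]{GLS}. Put
\[
x_0(\la)=\tfrac15\,2^{11/4}3^{1/4}(-\la)^{5/4}.
\]
As in \cite{BD2}, let $y_\al$ be the solution with Stokes multipliers $s_0=0$, $s_1=i\al$, $s_{-1}=i(1-\al)$. We quote two of its properties from Kapaev \cite[Theorems 2.1, 2.2 and (2.69), (2.72)]{Kap}.
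\begin{enumerate}
\item[(P1)] For $j=0,1$ we have $y_j=\sqrt{-\la/6}+\cO(\la^{-2})$ as $\la\to\infty$, in closed subsectors of $-\frac{2\pi}5<\arg(-\la)<\frac{6\pi}5$ if $j=0$, and of $-\frac{6\pi}5<\arg(-\la)<\frac{2\pi}5$ if $j=1$.
\item[(P2)] With a constant $c\ne0$ independent of $\al$,
\[
y_\al-y_1=\big(c(1-\al)+o(1)\big)(-\la)^{-1/8}e^{-x_0(\la)},\qquad\la\to-\infty .
\]
\end{enumerate}
These serve only to recognize as $y_\al$ a solution that we construct ourselves.

Let $Y_\al$ be the function with $(Y_\al)_{\la\la}=y_\al$ and
\begin{equation}\label{Y}
Y_\al(\la)=\frac{2\sqrt6}{45}(-\la)^{5/2}+\frac1{48}\ln(-\la)+\cO\big((-\la)^{-5/2}\big),\qquad\la\to-\infty .
\end{equation}
It is unique, and its existence is shown in Section \ref{sec:free}. By the Laurent expansion above, the tau function $e^{-Y_\al}$ is entire. Its zeros are simple, and they are the poles of $y_\al$.

\section{Statement of main results}\label{sec:main}

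The double scaling variable $\la\in\C$ is defined by
\begin{equation}\label{ds}
u=u_c+c_1\la N^{-4/5},\qquad c_1=2^{-12/5}3^{-7/4}=2^{-7/5}u_c .
\end{equation}
We begin with the recurrence coefficients. Here $N$ need not be an integer.

\begin{theorem}\label{thm:rec}
Fix $\al\in\C$, and write
\[
\frac nN=1+vN^{-4/5},\qquad\tilde v=v+\tfrac12N^{-1/5}.
\]
Let $(\la,v)$ range over a compact set on which $\la+2^{2/5}v$ is not a pole of $y_\al$. Then $P_{n-1},P_n,P_{n+1}$ exist for large $N$, and, uniformly,
\begin{align*}
\ga^2_{N,n}(u)&\sim\sqrt3+\sum_{k\ge1}N^{-2k/5}p_{2k}(\la,v),\\
\be_{N,n}(u)&\sim\be_c+\sum_{k\ge1}N^{-2k/5}q_{2k}(\la,\tilde v),\qquad\be_c=3^{1/4}(\sqrt3-1).
\end{align*}
The coefficients are analytic wherever $\la+2^{2/5}v$ is not a pole, and
\[
p_2(\la,v)=-2^{4/5}3^{1/2}y_\al(\la+2^{2/5}v),\qquad q_2=3^{-1/4}p_2 .
\]
\end{theorem}

For $0<u<u_c$ let $r\in(1,\sqrt3)$ be the root of $72u^2r^3=r^2-1$, and put
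\begin{equation}\label{F}
F^{(0)}=\frac{\ln r}2+\frac{r^2-1}{12}-\frac{(r-1)(2r+1)}{3(r+1)},\qquad
F^{(2)}=-\frac1{24}\ln\frac{3-r^2}2 .
\end{equation}
Proposition \ref{prop:reg} shows that these are the coefficients in \eqref{top}. Taking limits as $u\uparrow u_c$, we define
\begin{align*}
A&=F^{(0)}(u_c)=\tfrac32-\sqrt3+\tfrac14\ln3, &
B&=F^{(0)}_u(u_c)=\big(2\sqrt3-\tfrac{10}3\big)u_c^{-1},\\
C&=\tfrac12F^{(0)}_{uu}(u_c)=\big(\tfrac{17}3-3\sqrt3\big)u_c^{-2}, &
D&=\lim\big[F^{(2)}+\tfrac1{48}\ln(u_c-u)\big]=\tfrac1{48}\ln\tfrac{u_c}{12},
\end{align*}
and
\[
\Zr(u)=Z_N(0)\,(c_1N^{-4/5})^{-1/48}\,e^{N^2[A+B(u-u_c)+C(u-u_c)^2]+D}.
\]
The main theorem is the following.

\begin{theorem}\label{thm:free}
Fix $\al\in\C$ and $R>0$. Under \eqref{ds}, uniformly for $|\la|\le R$,
\begin{equation}\label{main}
\frac{Z_N(u)}{\Zr(u)}=e^{-Y_\al(\la)}+\cO(N^{-2/5}).
\end{equation}
In particular, outside fixed discs around the poles of $y_\al$,
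\[
Z_N(u)=\Zr(u)\,e^{-Y_\al(\la)}\big(1+\cO(N^{-2/5})\big).
\]
\end{theorem}

\begin{corollary}\label{cor:zeros}
Suppose that $y_\al$ has the poles $\la_1,\dots,\la_J$ in $|\la|<R$ and none on $|\la|=R$. For large $N$, the function $Z_N$ has exactly $J$ zeros in $|\la|<R$, and they lie at $\la_j+\cO(N^{-2/5})$.
\end{corollary}

\begin{proof}
Apply Rouch\'e's theorem to \eqref{main} on the circle $|\la|=R$, and on the circles $|\la-\la_j|=KN^{-2/5}$ with $K$ large.
\end{proof}

\begin{remark}
Theorem \ref{thm:free} and Corollary \ref{cor:zeros} are Theorem 3.6 and Corollary 3.7 of \cite{BD2} (we refer to the arXiv version), with three details corrected or sharpened.
\begin{enumerate}
\item The factor $Z_N(0)(c_1N^{-4/5})^{-1/48}$ is missing there.
\item The logarithm in \eqref{Y} is printed there with the opposite sign. That sign is incompatible with $y_\al=\sqrt{-\la/6}-\frac1{48}\la^{-2}+\cdots$.
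\item The error is given there as $\cO(N^{-\ep})$. The exponent $2/5$ is the best possible; see Remark \ref{rem:sharp}.
\end{enumerate}
The cases $n=N$ and $\la=0$ of Theorem \ref{thm:rec} give Theorem 3.1 and Corollary 3.2 of \cite{BD2}. The expansion of $\be_{N,N}$ is written there in terms of one shifted variable, and in that form it needs a correction at order $N^{-1}$; see Remark \ref{rem:beta}.
\end{remark}

\section{The differential equation}\label{sec:ode}

\subsection{The Toda and string equations}
Put $z=(3u)^{-1/3}\zeta+1/(6u)$ and $t=\frac14(3u)^{-4/3}$, so that $V=1/(108u^2)+t\zeta-\zeta^3/3$. For the weight $e^{-N(t\zeta-\zeta^3/3)}$ on $\Ga$, let $H_n(t)$ be the $n\times n$ Hankel determinant of the moments, and let $a_n=H_{n+1}H_{n-1}/H_n^2$ and $b_n$ be the recurrence coefficients. Each $H_n$ is entire. With $\Lambda(t)=\frac23t^{3/2}-\frac14\ln4t$ we have
\begin{equation}\label{ut}
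Z_N=N!\,e^{-N^2\Lambda}H_N,\qquad\ga^2_{N,n}=2\sqrt t\,a_n,\qquad\be_{N,n}=\frac1{6u}+\frac{b_n}{(3u)^{1/3}} .
\end{equation}

The moments $m_k(u)=\int_\Ga z^ke^{-NV}dz$ converge for $|\arg u|<\pi/10$. If $\al=1$ they converge for $-\pi/10<\arg u<\pi/2$, and if $\al=0$ in the conjugate sector. The relations \eqref{ut} extend analytically to these sectors. There $|e^{Nuz^3}|\le1$ on the contour, so by dominated convergence
\begin{equation}\label{gauss}
m_k(u)\to m_k(0)\quad\text{as }u\to0,\qquad\text{and}\qquad\frac{dm_k}{du}=Nm_{k+3}.
\end{equation}
The $m_k(0)$ are the Gaussian moments. Hence no $H_n$ vanishes identically, $Z_N(u)\to Z_N(0)$, and $\ga^2_{N,N}(u)\to1$.

Let a dot denote $N^{-1}d/dt$. Differentiating the orthogonality relations in $t$, and integrating them by parts, gives the standard identities (see \cite{BD1,BBDY})
\begin{gather}
N^{-2}\partial_t^2\ln H_n=a_n,\qquad\dot a_n=a_n(b_{n-1}-b_n),\qquad\dot b_n=a_n-a_{n+1},\label{toda}\\
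a_n+a_{n+1}+b_n^2=t,\qquad a_n(b_n+b_{n-1})=-n/N .\label{string}
\end{gather}
Eliminating $a_{n+1}$ and $b_{n-1}$, we get
\begin{equation}\label{system}
\dot a_n=-2a_nb_n-n/N,\qquad\dot b_n=2a_n+b_n^2-t .
\end{equation}
For $n=N$ write $a_N=\rho^2$. Then $\dot\rho=-\rho b_N-1/(2\rho)$, and one more differentiation gives
\begin{equation}\label{ode}
N^{-2}\rho_{tt}=t\rho-2\rho^3-\frac1{4\rho^3}.
\end{equation}

\subsection{The normal form}
The right side of \eqref{ode} vanishes at $\rho=\sqrt g$ if $t=2g+1/(4g^2)$. We parametrize the branch on which $g\to0$ as $t\to\infty$ by $\om\in(0,\infty)$:
\[
g=\big(4(1+\om)\big)^{-1/3},\qquad t=(3+\om)g,\qquad\sg=\frac\om{1+\om}.
\]
Then $dt/d\om=\frac23g\sg$ and
\begin{equation}\label{r}
2\sqrt t\,g=\sqrt{3-2\sg}=r,\qquad36u^2=(1-\sg)(3-2\sg)^{-3/2}.
\end{equation}
The value $\om=0$ gives $u=u_c$, $g=g_c=2^{-2/3}$ and $t=t_c=3g_c$, while $\om=\infty$ gives $u=0$.

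At $\rho=\sqrt g$, the $\rho$-derivative of the right side of \eqref{ode} is $Q=4g\om=\sg/g^2$. We take as independent variable
\[
x=N\xi,\qquad\xi=\int_{t_c}^t\sqrt Q\,dt=\frac23\int_0^\om\Big(\frac s{1+s}\Big)^{3/2}ds .
\]
From now on a prime means $d/dx$. With $\ka=\om'/\om=3/(2N\om\sg^{3/2})$ we have
\begin{equation}\label{rules}
\sg'=\sg(1-\sg)\ka,\qquad\ka'=\tfrac12(3\sg-5)\ka^2,\qquad g'=-\tfrac13\sg\ka g,
\end{equation}
and
\[
\cL:=\frac1{N^2Q}\,\partial_t^2=\partial_x^2+\frac{3-\sg}6\,\ka\,\partial_x .
\]

Substitute $\rho=\sqrt g\,f$ with $f=1+\sg w$ in \eqref{ode}, and divide by $Q\sg\sqrt g$. By \eqref{rules} the left side becomes
\[
w''+\tfrac52(1-\sg)\ka w'+\frac{35\sg^2+6\sg-36}{36}\,\ka^2w+w_*,\qquad\text{where }w_*=\frac{6-\sg}{36}\,\ka^2 .
\]
For the right side we use the identity
\begin{equation}\label{psi}
3f-2f^3-f^{-3}=-2(f-1)^2\psi(f),\qquad\psi(f)=\frac{(1+f)^2(1+2f^2)}{2f^3},\quad\psi(1)=6 .
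\end{equation}
It becomes
\[
\frac{(3-2\sg)f-2(1-\sg)f^3-f^{-3}}{4\sg^2}=w+\frac{\sg(2+f)-\psi(f)}2\,w^2 .
\]
Thus, with $W=(w,w')$, equation \eqref{ode} is equivalent to
\begin{equation}\label{nf}
w''=w+\cN(W),
\end{equation}
where
\[
\cN(W)=-w_*-\tfrac52(1-\sg)\ka w'-\frac{35\sg^2+6\sg-36}{36}\,\ka^2w+\frac{\sg(2+f)-\psi(f)}2\,w^2 .
\]

\subsection{Dependence on $N$}
The functions $\sg$ and $x\ka=3\xi/(2\om\sg^{3/2})$ depend only on
\[
\eta=\xi^{2/5}=\ep x^{2/5},\qquad\ep=N^{-2/5}.
\]

\begin{lemma}\label{lem:coef}
The function $\om(\xi)$ continues analytically to $|\arg\xi|<2\pi/3$, with $\om\sim\frac32\xi$ at infinity. Near $\eta=0$ it is analytic in $\eta$, and $\om=(15/4)^{2/5}\eta+\cO(\eta^2)$. For $|\arg\xi|\le3\pi/5$ we have $|\sg|<2$, and $\sg$ and $x\ka$ are bounded together with all their $\eta$-derivatives. For $\xi>0$ we have $0<\sg<1$ and $0<x\ka\le1$.
\end{lemma}

\begin{proof}
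If $0<\arg\om\le2\pi/3$, then $0<\arg\sg<\arg\om$. So $d\xi/d\om=\frac23\sg^{3/2}$ has positive imaginary part in the convex sector $0<\arg\om<2\pi/3$, and $\xi$ is injective there. Along the ray $\arg\om=2\pi/3$, the argument of $d\xi$, and hence that of $\xi$, lies in $(2\pi/3,5\pi/3)$. The positive axis is mapped onto itself, and $\xi\sim\frac23\om$ at infinity. The sector $0<\arg\xi<2\pi/3$ therefore meets the image but not its boundary, so it lies in the image. Reflection gives the continuation. Near $0$ we invert the analytic function $\eta=(4/15)^{2/5}\om\,(1+\cO(\om))$.

For $|\arg\om|\le2\pi/3$ we have $|\sg|\le2/\sqrt3$, and $\xi/(\om\sg^{3/2})$ is bounded because it has limits at $0$ and $\infty$. So $\sg$ and $x\ka$ are bounded analytic functions of $\eta$ in the union of a disc around $0$ and the sector $|\arg\eta|<4\pi/15$. Cauchy's estimates bound their derivatives in the smaller sector. Finally, for $\om>0$ we have $\xi\le\frac23\om\sg^{3/2}$, since $\sg$ increases with $\om$.
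\end{proof}

Equation \eqref{nf} now makes sense for all $\ep\in[0,1]$. At $\ep=0$ we have $\sg=0$ and $\ka=2/(5x)$, and it reads
\[
w''+\frac{w'}x-\frac4{25x^2}\Big(w-\frac16\Big)=w-3w^2 .
\]
This is the Boutroux form of \eqref{PI}, under the substitution
\begin{equation}\label{bou}
x=x_0(\la),\qquad y=\sqrt{-\la/6}\,(1-6w),\qquad\partial_\la^2=12\sqrt{-\la/6}\,\Big(\partial_x^2+\frac1{5x}\partial_x\Big).
\end{equation}

For a positive weight $\phi(x)$, let $\cS(\phi)$ be the class of functions $h(x,\ep)$ whose $\ep$-derivatives of all orders are continuous and satisfy
\[
|\partial_\ep^kh|\le K_k\,\phi(x)\,|x|^{2k/5},\qquad0\le\ep\le1,\quad k\ge0 .
\]
Weights multiply under products. By Lemma \ref{lem:coef}, $\sg\in\cS(1)$ and $\ka\in\cS(|x|^{-1})$. We use the maximum norm on $\C^2$. For $|x|\ge1$, $|\arg x|\le3\pi/5$ and $|W|\le1/4$, it follows that
\begin{equation}\label{Nb}
|\nabla_W\cN|\le K\big(|x|^{-1}+|W|\big),\qquad|\partial_\ep^k\nabla_W^j\cN|\le K_{jk}|x|^{2k/5}.
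\end{equation}

\section{The integral equations}\label{sec:int}

\subsection{A contraction lemma}
For $L\ge2$ let $\Om_0=\{L+s:0\le\arg s\le3\pi/5\}$, and let $\Om_1$ be its mirror image. Functions on these sectors are understood to be continuous, and analytic in the interior. We use three operators $\cK h=(\chi,\chi')$, each of which solves $\chi''-\chi=h$. Each comes with a domain and a weight $\phi\le1$.
\begin{enumerate}
\item[(I)] On $\Om_0$ (upper sign) or $\Om_1$ (lower sign), with $\phi=|L/(2x)|^4$ or $\phi=1$:
\[
\chi(x)=\frac12\int_0^{e^{\pm3\pi i/5}\infty}e^sh(x+s)\,ds-\frac12\int_0^\infty e^{-s}h(x+s)\,ds .
\]
\item[(II)] On $[L,\infty)$, with $\phi=e^{-3(x-L)/4}$ or $\phi=1$:
\[
\chi(x)=-\frac12\int_{L-x}^\infty e^{-|s|}h(x+s)\,ds .
\]
\item[(III)] On $[L,\infty)$, with $\phi=e^{-3(x-L)/2}$:
\[
\chi(x)=\int_0^\infty\sinh s\;h(x+s)\,ds .
\]
\end{enumerate}
In every case the kernels of $\chi$ and $\chi'$, multiplied by $\phi(x+s)/\phi(x)$, are at most an absolute constant times $e^{-|s|/4}$. In case (I) this holds because $\cos(3\pi/5)<-1/4$ and $|x+s|\ge|x|/2$. Define
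\[
\|h\|_k=\sup_{x,\ep}\frac{|h(x,\ep)|}{\phi(x)\,(|x|+8k)^{2k/5}} .
\]
Replacing $x$ by $x+s$ multiplies $(|x|+8k)^{2k/5}$ by at most $e^{|s|/20}$. Hence
\[
\|\cK h\|_k\le M\|h\|_k,
\]
with a constant $M$ independent of $k$ and $L$. By \eqref{Nb} we can fix $\delta\le1/8$ and $L_0\ge2$ such that
\begin{equation}\label{small}
|\nabla_W\cN|\le\frac1{2M}\qquad\text{for }|W|\le2\delta,\ |x|\ge L_0/2 .
\end{equation}

\begin{lemma}\label{lem:fix}
Let $L\ge L_0$, and let $\cK,\phi$ be as in {\rm(I)}, {\rm(II)} or {\rm(III)}. Suppose that $U\in\cS(1)$ with $|U|\le\delta$, and that $G\in\cS(\phi)$ with $\|G\|_0\le\delta/2$. Then the equation
\begin{equation}\label{fix}
X=G+\cK\big[\cN(U+X)-\cN(U)\big]
\end{equation}
has a unique solution with $\|X\|_0\le\delta$. It satisfies $\|X\|_0\le2\|G\|_0$ and $X\in\cS(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{small}, the right side maps the ball $\|X\|_0\le\delta$ into itself and contracts distances by $1/2$. This gives everything except the $\ep$-derivatives.

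Let $X_l$ be the iterates starting from $0$, and put $\Psi(x,\ep,X)=\cN(U+X)-\cN(U)$. By \eqref{Nb}, $\partial_\ep^k\nabla_X^j\Psi=\cO(|x|^{2k/5})$. Since $\Psi$ vanishes at $X=0$, also $\partial_\ep^k\Psi=\cO(|X|\,|x|^{2k/5})$. Suppose that $\|\partial_\ep^mX_l\|_m$ is bounded in $l$ for each $m<k$. By the chain rule, the $k$-th $\ep$-derivative of $\Psi(x,\ep,X_l)$ is $\nabla_W\cN(U+X_l)\,\partial_\ep^kX_l$ plus terms that are $\cO(\phi|x|^{2k/5})$ uniformly in $l$. Therefore
\[
\|\partial_\ep^kX_{l+1}\|_k\le\tfrac12\|\partial_\ep^kX_l\|_k+K_k,
\]
and $\|\partial_\ep^kX_l\|_k$ is bounded in $l$ as well. So the iterates converge uniformly and, locally in $x$, are bounded in every $C^k[0,1]$. By interpolation all their $\ep$-derivatives converge, and the limit obeys the same bounds.
\end{proof}

The same estimate gives a uniqueness statement at infinity.

\begin{lemma}\label{lem:uniq}
Fix $\ep$. Two solutions $W,\widetilde W$ of \eqref{nf}, defined for large $|x|$, coincide in each of the following cases:
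\begin{enumerate}
\item[(a)] both tend to $0$ as $x\to\infty$ in the same sector $\Om_j$;
\item[(b)] both tend to $0$ as $x\to+\infty$, and $W-\widetilde W=\cO(e^{-3x/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increase $L$ until both solutions are bounded by $2\delta$ on the whole domain. Use (I) with $\phi=1$ in case (a), and (III) in case (b). Then
\[
W-\widetilde W=\cK\big[\cN(W)-\cN(\widetilde W)\big],
\]
because $\chi''=\chi$ has no nonzero solution that is bounded on $\Om_j$, or that is $\cO(e^{-3x/2})$ on $[L,\infty)$. So $\|W-\widetilde W\|_0$ is finite and at most half of itself.
\end{proof}

\subsection{Construction of the solution}
Put $W_*=(w_*,w_*')$.

\begin{proposition}\label{prop:sol}
Fix $\al$, and let $L$ be large. For $0\le\ep\le1$, equation \eqref{nf} has solutions $W_0$ on $\Om_0$, $W_1$ on $\Om_1$, and $W_\al=(w_\al,w_\al')$ on $[L,\infty)$, all bounded by $2\delta$, such that
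\begin{equation}\label{sol}
W_0-W_*,\ W_1-W_*\in\cS(|x|^{-4}),\qquad W_\al-\al W_1-(1-\al)W_0\in\cS(e^{-3x/2}).
\end{equation}
In particular, $W_\al-W_*\in\cS(x^{-4})$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:fix} three times.

\emph{Step 1.} By \eqref{rules}, $w_*'$ and $w_*''$ are $\ka^3$ and $\ka^4$ times polynomials in $\sg$. Hence $h=w_*+\cN(W_*)-w_*''$ belongs to $\cS(|x|^{-4})$, with bounds independent of $L$. Use (I) on $\Om_j$ with $\phi=|L/(2x)|^4$, $U=W_*$ and $G=\cK h$, so that $\|G\|_0=\cO(L^{-4})$. Then $W_j=W_*+X$ solves \eqref{nf}.

\emph{Step 2.} On $[L,\infty)$ the difference $\Delta=W_0-W_1=(d,d')$ is $\cO(L^{-4})$, and $d''-d=\cN(W_1+\Delta)-\cN(W_1)$. Being bounded, $\Delta$ solves \eqref{fix} for the operator (II), with
\[
U=W_1,\qquad G=\tfrac12\big(d(L)-d'(L)\big)e^{L-x}\,(1,-1).
\]
The lemma with $\phi=e^{-3(x-L)/4}$ gives a solution of this equation. By the uniqueness for $\phi=1$, that solution is $\Delta$. Thus $\Delta\in\cS(\phi)$ and $|\Delta|\le KL^{-4}\phi$.

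\emph{Step 3.} Put $U=\al W_1+(1-\al)W_0$, which is $\cO(L^{-2})$, and
\[
h=\cN(U)-\al\cN(W_1)-(1-\al)\cN(W_0).
\]
In the Taylor expansion of $h$ at $W_1$, the constant and linear terms cancel. So $h$ is a quadratic form in $\Delta$ with coefficients in $\cS(1)$. For the weight in (III), Step 2 gives $h\in\cS(\phi)$ and $\|h\|_0=\cO(L^{-8})$. Use (III) with $G=\cK h$. Then $W_\al=U+X$ solves \eqref{nf}.
\end{proof}

From now on $L$ is fixed.

\subsection{Identification of the solution}

\begin{proposition}\label{prop:id}
Let $x\ge L$.
\begin{enumerate}
\item[(a)] If $\ep=N^{-2/5}$ with $N$ a positive integer, then $H_N(t)\ne0$ and $a_N=g(1+\sg w_\al)^2$.
\item[(b)] If $\ep=0$, then the solution of \eqref{PI} given by $w_\al$ and \eqref{bou} is $y_\al$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $N$ and let $x\to\infty$. By Lemma \ref{lem:coef}, \eqref{r} and \eqref{rules}, we have $\sg\to1$, $r\to1$ and $u^2\sim N/(54x)$, while $\sg',r',u'\to0$. For large $x$ the function
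\[
\widehat w_\al=\sg^{-1}\Big(\big(\ga^2_{N,N}(u)/r\big)^{1/2}-1\Big)
\]
solves \eqref{nf}. By \eqref{gauss}, $\widehat W_\al=(\widehat w_\al,\widehat w_\al')$ is a function of $x$ and of the moments $m_0,\dots,m_{2N+3}$. This function is analytic and bounded for moments near their Gaussian values, uniformly for large $x$. Moreover $\widehat W_\al\to0$.

For $x\in\Om_1$ we have $-o(1)\le\arg u\le3\pi/10+o(1)$, so this applies throughout $\Om_1$ when $\al=1$. Lemma \ref{lem:uniq}(a) gives $\widehat W_1=W_1$. In the same way $\widehat W_0=W_0$.

Now let $\al$ be arbitrary and $x$ real. The moments are affine in $\al$. The difference between their values for $\al=1$ and $\al=0$ is an integral from $e^{-\pi i/5}\infty$ to $e^{\pi i/5}\infty$. We move it to the line $z=1/(3u)+is$, $s\in\mathbb R$, on which $\operatorname{Re}V=1/(54u^2)+s^2/2$. For $m_k$ the difference is therefore
\[
\cO\big(u^{-k}e^{-N/(54u^2)}\big)=\cO(e^{-3x/4}).
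\]
Taylor's formula in the moments, used as in Step 3, gives
\[
\widehat W_\al-\al\widehat W_1-(1-\al)\widehat W_0=\cO(e^{-3x/2}).
\]
By \eqref{sol} and Lemma \ref{lem:uniq}(b), $\widehat W_\al=W_\al$ for large $x$. The formula for $a_N$ extends to all $x\ge L$ by analyticity. By \eqref{toda}, a zero of $H_N$ would be a pole of $a_N$, so there is none.

(b) Under \eqref{bou}, the sector $\Om_j$ is mapped into a closed subsector of the one given for $y_j$ in (P1). By (P1) and Cauchy's estimate, $y_j$ corresponds to a solution of \eqref{nf} that tends to $0$ in $\Om_j$. By Lemma \ref{lem:uniq}(a), this solution is $W_j$.

Let $y$ correspond to $W_\al$. By \eqref{sol} and (P2), both $y$ and $y_\al$ equal
\[
\al y_1+(1-\al)y_0+o\big((-\la)^{-1/8}e^{-x_0}\big),\qquad\la\to-\infty .
\]
Their difference $d$ solves the linear equation
\[
d_{\la\la}=6(y+y_\al)\,d=\big(12\sqrt{-\la/6}+\cO(\la^{-2})\big)\,d .
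\]
By the Liouville--Green theorem \cite[Chapter 6, Theorem 2.1]{Olv}, this equation has a basis of solutions asymptotic to $(-\la)^{-1/8}e^{\pm x_0}$. Since $d$ is of smaller order than both, $d=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

We first take $n=N$. In the critical window put
\[
t=t_c-2^{-1/15}\ep^2\mu,\qquad\rho=\sqrt{g_c}\,\hat f,\qquad\hat f=1-2^{-1/5}\ep\hat y .
\]
By \eqref{ds}, $t=t_c(1+2^{-7/5}\ep^2\la)^{-4/3}$. So $\mu$ is analytic in $(\la,\ep^2)$, and $\mu=\la+\cO(\ep^2)$. By \eqref{psi}, equation \eqref{ode} becomes
\begin{equation}\label{inner}
\hat y_{\mu\mu}=\psi(\hat f)\,\hat y^2+\hat f\mu .
\end{equation}
This equation is analytic in $\ep$, and at $\ep=0$ it is \eqref{PI}.

We take Cauchy data at $x=L$. By Lemma \ref{lem:coef} and the expansion $t/t_c=1+\om^2/9+\cO(\om^3)$, both $\mu$ and $\sg/\ep$ are analytic in $(x,\ep)$ near $(L,0)$. At $\ep=0$ they satisfy $x=x_0(\mu)$ and $\sg/\ep=2^{-1/5}\sqrt{-6\mu}$. The solution of Proposition \ref{prop:sol} gives
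\[
\hat y=2^{1/5}\ep^{-1}\big[1-(1-\sg)^{1/6}(1+\sg w_\al)\big].
\]
Hence the values of $\mu$, $\hat y$ and $\hat y_\mu$ at $x=L$ are $C^\infty$ functions of $\ep\ge0$. At $\ep=0$ we have $\hat y=\sqrt{-\mu/6}\,(1-6w_\al)$, which is $y_\al(\mu)$ by Proposition \ref{prop:id}(b).

Fix a path from the initial point that avoids the poles of $y_\al$. For small $\ep$, the solution of \eqref{inner} exists near this path, and it depends analytically on $\ep$, the initial point and the data. Taylor's formula in $\ep$ and Proposition \ref{prop:id}(a) give
\begin{equation}\label{aN}
a_N\sim g_c\Big(1-2^{4/5}\ep\,y_\al(\mu)+\sum_{k\ge2}\ep^kA_k(\mu)\Big),
\end{equation}
with analytic coefficients $A_k$. They do not depend on the path, because $a_N$ is single valued. Thus \eqref{aN} holds uniformly on compact sets free of poles. On such a set $a_N$ is finite and nonzero for large $N$. By \eqref{toda}, $H_N\ne0$ there, and hence $H_{N\pm1}\ne0$. So $P_{N-1},P_N,P_{N+1}$ exist. Since $\ga^2_{N,N}=2\sqrt t\,a_N$ and $2\sqrt{t_c}\,g_c=\sqrt3$, this proves the expansion of $\ga^2_{N,n}$ for $v=0$.

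For general $n$, the substitution $z\mapsto\sqrt{n/N}\,z$ gives
\[
\ga^2_{N,n}(u)=\frac nN\,\ga^2_{n,n}\big(u\sqrt{n/N}\big),\qquad\frac nN=1+v\ep^2 .
\]
On the right side the small parameter is $n^{-2/5}=\ep(1+v\ep^2)^{-2/5}$. The double scaling variable there is analytic in $(\la,v,\ep^2)$, and it equals $\la+2^{2/5}v$ at $\ep=0$. Expanding again in $\ep$ proves the claim for $\ga^2_{N,n}$.

It remains to treat $\be_{N,n}$. We have $a_n\to g_c$, and $\dot a_n=\cO(N^{-1/5})$ by Cauchy's estimate. So $b_n\to-1/(2g_c)$ by \eqref{system}. This fixes the root in the first equation of \eqref{string}:
\begin{equation}\label{beta}
\be_{N,n}=\frac1{6u}\Big(1-\sqrt{1-36u^2\big(\ga^2_{N,n}+\ga^2_{N,n+1}\big)}\Big).
\end{equation}
The indices $n$ and $n+1$ correspond to the values $\tilde v\mp\frac12\ep^{1/2}$ of $v$. In the Taylor expansion of $\ga^2_{N,n}+\ga^2_{N,n+1}$ at $\tilde v$, the odd powers of $\ep^{1/2}$ therefore cancel. The radicand in \eqref{beta} tends to $1/3$, so $\be_{N,n}$ expands in integer powers of $\ep$. The first two terms give $\be_c$ and $q_2=6\sqrt3\,u_c\,p_2=3^{-1/4}p_2$. \qed

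\begin{remark}\label{rem:beta}
With $\nu=N+\frac12$, the same rescaling gives
\[
\be_{N,N}(u)=\sqrt{\nu/N}\;\be_{\nu,N}\big(u\sqrt{\nu/N}\big).
\]
For $\be_{\nu,N}$ we have $\tilde v=0$. So it expands in powers of $\nu^{-2/5}$, with coefficients $q_{2k}(\la^*,0)$, where $\la^*=\la+2^{-3/5}N^{-1/5}+\cO(N^{-1})$. Up to $\cO(N^{-1})$, this is the shifted variable of \cite[Theorem 3.1]{BD2}. The prefactor $\sqrt{\nu/N}$ contributes a term $\be_c/(4N)$, which has to be added to the formula printed there.
\end{remark}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

\subsection{Integration of the Toda equation}
By \eqref{r}, the functions \eqref{F} satisfy
\[
F^{(0)}+\Lambda=\tfrac23g^3+\tfrac12\ln g+\frac1{12g^3}+1,\qquad F^{(2)}=-\tfrac1{24}\ln\sg .
\]
Both vanish at $u=0$. From $t=2g+1/(4g^2)$ and \eqref{rules} we get
\begin{equation}\label{FF}
\partial_t^2\big(F^{(0)}+\Lambda\big)=g,\qquad\cL F^{(2)}=\tfrac12(1-\sg)w_* .
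\end{equation}
For $x\ge L$ we have $Z_N\ne0$, so we can define
\[
E_N=\ln\frac{Z_N(u)}{Z_N(0)}-N^2F^{(0)}-F^{(2)},
\]
with the branch that tends to $0$ as $u\to0$. By \eqref{ut}, \eqref{toda}, \eqref{FF} and Proposition \ref{prop:id}(a),
\[
\cL E_N=\frac{a_N-g}Q-\cL F^{(2)}=T,\qquad T:=(1-\sg)\Big(\frac{w_\al-w_*}2+\frac{\sg w_\al^2}4\Big).
\]
Proposition \ref{prop:sol} gives $T\in\cS(x^{-4})$. For every $\ep\in[0,1]$, the equation $\cL E=T$ has the solution
\[
E(x,\ep)=\int_x^\infty\!\!\int_{x_1}^\infty\exp\Big(\int_{x_1}^{x_2}\frac{3-\sg}6\,\ka\,dx\Big)\,T(x_2,\ep)\,dx_2\,dx_1 .
\]
By Lemma \ref{lem:coef}, the exponential is at most $(x_2/x_1)^{1/2}$, and the $\ep$-derivative of the exponent is $\cO(x_2^{2/5})$. Hence, uniformly in $\ep$,
\begin{equation}\label{E}
E=\cO(x^{-2}),\qquad E'=\cO(x^{-3}),\qquad\partial_\ep E=\cO(x^{-8/5}).
\end{equation}
For $\ep=N^{-2/5}$, the difference $E_N-E$ is annihilated by $\cL$, so it is an affine function of $t$. It tends to $0$ as $t\to\infty$, so
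\begin{equation}\label{EN}
E_N=E(x,N^{-2/5}).
\end{equation}
Since $\xi/(u_c-u)^{5/4}$ is bounded below on $(0,u_c)$, we have also proved the following.

\begin{proposition}\label{prop:reg}
There is a constant $K$ such that, uniformly for $0<u\le u_c-KN^{-4/5}$,
\[
\ln\frac{Z_N(u)}{Z_N(0)}=N^2F^{(0)}(u)+F^{(2)}(u)+\cO\big(N^{-2}(u_c-u)^{-5/2}\big).
\]
\end{proposition}

At $\ep=0$ we have $w_*=2/(75x^2)$. By \eqref{bou} and Proposition \ref{prop:id}(b), the equation $\cL E=T$ then reads
\[
\partial_\la^2E=6\sqrt{-\la/6}\,(w_\al-w_*)=\sqrt{-\la/6}-\frac1{48\la^2}-y_\al .
\]
Together with \eqref{E}, this shows that $Y_\al$ exists and that
\begin{equation}\label{YE}
Y_\al(\la)=\frac{2\sqrt6}{45}(-\la)^{5/2}+\frac1{48}\ln(-\la)-E(x_0(\la),0).
\end{equation}

\subsection{Large negative $\la$}
Near the critical point, $g$ and $\sg$ are analytic functions of $\tau=(t/t_c-1)^{1/2}$, and
\[
g=g_c\big(1-\tau+\cO(\tau^2)\big),\qquad\sg=3\tau+\cO(\tau^2),\qquad\tau^2=\frac{4(u_c-u)}{3u_c}+\cO(\tau^4).
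\]
Write $\Pi(u)=A+B(u-u_c)+C(u-u_c)^2$. From \eqref{FF} and $g_ct_c^2=9/4$ we obtain
\begin{equation}\label{Fexp}
F^{(0)}=\Pi(u)-\tfrac35\tau^5+\cO(\tau^6),\qquad F^{(2)}=D-\tfrac1{48}\ln(u_c-u)+\cO(\tau).
\end{equation}
The values of $B$ and $C$ in Section \ref{sec:main} follow by putting $r=\sqrt3$ in
\begin{equation}\label{uF}
u\partial_uF^{(0)}=\frac{(r-1)(1+2r-r^2)}{3(r+1)},\qquad(u\partial_u)^2F^{(0)}=\frac{4r^2(r-1)}{3(r+1)} .
\end{equation}

Let $\la$ lie in a compact interval of the negative axis on which $x_0(\la)>L$. Then
\[
x=x_0(\la)+\cO(\ep),\qquad\tau=\cO(\ep),\qquad\tfrac35N^2\tau^5=\frac{2\sqrt6}{45}(-\la)^{5/2}+\cO(\ep^2).
\]
Combining \eqref{E}--\eqref{Fexp}, we find on this interval
\begin{equation}\label{real}
\ln\frac{Z_N(u)}{\Zr(u)}=-Y_\al(\la)+\cO(\ep).
\end{equation}

\subsection{Complex $\la$}
The polynomial $\Pi$ agrees with $F^{(0)}$ to second order at $u_c$. So \eqref{FF} gives $\partial_t^2(\Pi+\Lambda)=g_c+\cO(\ep^2)$ for bounded $\mu$. By \eqref{ut}, \eqref{toda} and \eqref{aN},
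\[
\partial_\mu^2\ln\frac{Z_N}{\Zr}=2^{-2/15}\ep^{-1}\big(a_N-g_c+\cO(\ep^2)\big)=-y_\al(\mu)+\cO(\ep),
\]
uniformly on compact sets free of poles.

Choose $R'>R$ so that $y_\al$ has no pole on $|\mu|=R'$. Take a path that avoids the poles, starts along the interval in \eqref{real}, and ends by going once around this circle. Continue
\[
\Phi_N=\ln(Z_N/\Zr)+Y_\al(\mu)
\]
along it. Then $\partial_\mu^2\Phi_N=\cO(\ep)$ on the path. By \eqref{real} and $\mu=\la+\cO(\ep^2)$, we have $\Phi_N=\cO(\ep)$ at two fixed points of the interval. Hence $\Phi_N=\cO(\ep)$ on the whole path, and
\[
Z_N/\Zr-e^{-Y_\al(\mu)}=\cO(\ep)\qquad\text{for }|\mu|=R'.
\]
The left side is analytic in the disc, so the maximum principle extends the bound to $|\mu|\le R'$. Replacing $\mu$ by $\la$ costs $\cO(\ep^2)$, and \eqref{main} follows. \qed

\begin{remark}\label{rem:sharp}
By \eqref{uF}, the term $(u-u_c)^3$ in the expansion of $F^{(0)}$ in powers of $(u_c-u)^{1/2}$ has the coefficient $(4\sqrt3-\frac{250}{27})u_c^{-3}\ne0$. It contributes a nonzero multiple of $\ep\la^3$ to \eqref{real}. By \eqref{E} and \eqref{Fexp}, the other errors there are at most $K\ep|\la|^{1/2}+o(\ep)$, with $K$ independent of $\la$. So for a fixed large negative $\la$, the error in \eqref{main} has exact order $N^{-2/5}$.
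\end{remark}

\begin{thebibliography}{99}

\bibitem{BBDY} A. Barhoumi, P. Bleher, A. Dea\~no, M. Yattselev, On Airy solutions of P$_{\rm II}$ and complex cubic ensemble of random matrices, I, arXiv:2310.14898.

\bibitem{BIZ} D. Bessis, C. Itzykson, J.-B. Zuber, Quantum field theory techniques in graphical enumeration, \emph{Adv. Appl. Math.} 1 (1980), 109--157.

\bibitem{BD1} P. Bleher, A. Dea\~no, Topological expansion in the cubic random matrix model, \emph{Int. Math. Res. Not.} (2013), 2699--2755; arXiv:1011.6338.

\bibitem{BD2} P. Bleher, A. Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, \emph{Random Matrices Theory Appl.} 5 (2016), 1650004; arXiv:1310.3768.

\bibitem{BDY} P. Bleher, A. Dea\~no, M. Yattselev, Topological expansion in the complex cubic log-gas model: one-cut case, \emph{J. Stat. Phys.} 166 (2017), 784--827.

\bibitem{Bou} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1913), 255--375.

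\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi, J.-B. Zuber, Planar diagrams, \emph{Comm. Math. Phys.} 59 (1978), 35--51.

\bibitem{Chi} H. Chiba, Periodic orbits and chaos in fast-slow systems with Bogdanov--Takens type fold points, \emph{J. Differential Equations} 250 (2011), 112--160.

\bibitem{CHT} O. Costin, M. Huang, S. Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of P$_{\rm I}$, \emph{Duke Math. J.} 163 (2014), 665--704.

\bibitem{Da1} F. David, Phases of the large-$N$ matrix model and non-perturbative effects in 2d gravity, \emph{Nuclear Phys. B} 348 (1991), 507--524.

\bibitem{Da2} F. David, Non-perturbative effects in matrix models and vacua of two dimensional gravity, \emph{Phys. Lett. B} 302 (1993), 403--410.

\bibitem{DHL} M. Duits, N. Hayford, S.-Y. Lee, The Ising model coupled to 2D gravity: critical partition function, arXiv:2606.27125.

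\bibitem{DK} M. Duits, A. B. J. Kuijlaars, Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight, \emph{Nonlinearity} 19 (2006), 2211--2245.

\bibitem{FIK} A. S. Fokas, A. R. Its, A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.

\bibitem{FL} Y. V. Fyodorov, P. Le Doussal, Exact spectral integrability of a finite-channel random Schr\"odinger operator: from fermionization of the Dyson--Riccati gas to Kontsevich integral, arXiv:2610.27154.

\bibitem{GLS} V. I. Gromak, I. Laine, S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.

\bibitem{Hab} R. Haberman, Slowly varying jump and transition phenomena associated with algebraic bifurcation problems, \emph{SIAM J. Appl. Math.} 37 (1979), 69--106.

\bibitem{JK} N. Joshi, A. V. Kitaev, On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation, \emph{Stud. Appl. Math.} 107 (2001), 253--291.

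\bibitem{Kap} A. A. Kapaev, Quasi-linear Stokes phenomenon for the Painlev\'e first equation, \emph{J. Phys. A} 37 (2004), 11149--11167; arXiv:nlin/0404026.

\bibitem{KK} A. A. Kapaev, A. V. Kitaev, The limit transition P$_2\to{}$P$_1$, \emph{Zap. Nauchn. Sem. LOMI} 187 (1991), 75--87.

\bibitem{Kis} O. M. Kiselev, Hard loss of stability in Painlev\'e-2 equation, arXiv:math-ph/0101037.

\bibitem{Mag} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, \emph{J. Comput. Appl. Math.} 57 (1995), 215--237.

\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Shc} M. Shcherbina, Double scaling limit for matrix models with non analytic potentials, arXiv:cond-mat/0511161.

\end{thebibliography}

\end{document}
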